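\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=3.1cm,bottom=3.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Nonlocal Schr\"odinger-Poisson systems by exhaustion]{Positive solutions of nonlocal planar Schr\"odinger-Poisson systems by exhaustion with balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
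\subjclass[2020]{Primary: 35A15. Secondary: 35R11, 35J62, 35B09.}
\keywords{Logarithmic Choquard equation, fractional $p$-Laplacian, exponential growth, Newton's theorem, mountain pass.}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Cassani, Liu and Romani for the planar Schr\"odinger-Poisson system driven by the fractional $\frac2s$-Laplacian, with a nonlinearity of critical exponential growth. We pick one almost critical point of the energy in each ball, and obtain compactness from two test functions and Newton's theorem. No approximation of the logarithmic kernel, weighted Sobolev space or decay estimate is needed. The argument removes a smallness condition on the nonlinearity. We also correct, for $s>19/20$, an explicit constant in the original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper is devoted to positive solutions of the system
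\begin{equation}\tag{SP$_s$}\label{SPs}
\begin{cases}
(-\Delta)^s_pu+|u|^{p-2}u=\phi f(u)\\
-\Delta\phi=F(u)
\end{cases}
\quad\text{in }\R^2,
\end{equation}
where $s\in(0,1)$, $p:=\frac2s$ and $F(t):=\int_0^tf$. Since $sp$ equals the dimension, functions in $W^{s,p}(\R^2)$ are exponentially integrable, and $f$ may grow like $\e^{\alpha t^{p'}}$ with $p'=\frac2{2-s}$.

\medskip

\noindent For $s=1$ this is the classical Schr\"odinger-Poisson system. One usually eliminates $\phi$ by convolution with the fundamental solution of the Laplacian, which produces a Choquard equation, see \cite{MV}. In the plane the fundamental solution
$$I_2(x):=\frac1{2\pi}\ln\frac1{|x|}$$
changes sign and is unbounded at infinity, so the energy need not be finite on the whole Sobolev space. Two remedies have been developed. The first shrinks the space by a logarithmic weight. It goes back to \cite{St,CW} for $f(u)=u$, and was adapted to exponential nonlinearities in \cite{CT,BCT} through a weighted Trudinger inequality. The second, from \cite{LRTZ,CDL}, replaces $\ln\frac1{|x|}$ by $(|x|^{-\alpha}-1)/\alpha$ and lets $\alpha\to0^+$.

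\noindent In the fractional case the Choquard equation reads
\begin{equation}\tag{Ch$_s$}\label{Chs}
(-\Delta)^s_pu+|u|^{p-2}u=\phi_uf(u)\quad\text{in }\R^2,\qquad\phi_u:=I_2\ast F(u).
\end{equation}
Cassani, Liu and Romani \cite{CLR} solved it by the second method, which they extended to higher dimensions in \cite{CLR2}. We know of no other proof. They solve each approximating problem, and then pass to the limit by means of a Moser iteration and a barrier argument, both uniform in $\alpha$. Here we show that a single sequence of almost critical points of the original energy already converges to a solution.

\medskip

\noindent We first fix the setting. Let $W:=W^{s,p}(\R^2)$, normed by
$$\|u\|^p:=[u]^p+\|u\|_p^p,\qquad[u]^p:=\int_{\R^2}\int_{\R^2}\frac{|u(x)-u(y)|^p}{|x-y|^4}\dd x\dd y.$$
The derivative of $\frac1p\|\cdot\|^p$ is the weak form of the left-hand side of \eqref{Chs}:
$$\pair{Au}\varphi:=\int_{\R^2}\int_{\R^2}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^4}\dd x\dd y+\int_{\R^2}|u|^{p-2}u\varphi\dd x.$$
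For $\gamma>0$, let $L_\gamma(\R^2)$ consist of the functions $\phi$ with $(1+|x|^{2+2\gamma})^{-1}\phi\in L^1(\R^2)$.

\begin{definition}
A function $u\in W$ is a \emph{weak solution of} \eqref{Chs} if
\begin{equation}\label{weak}
\pair{Au}\varphi=\int_{\R^2}\phi_uf(u)\varphi\dd x\qquad\text{for all }\varphi\in W.
\end{equation}
A pair $(u,\phi)\in W\times L_1(\R^2)$ is a \emph{weak solution of} \eqref{SPs} if \eqref{weak} holds with $\phi$ in place of $\phi_u$, and $\int\phi(-\Delta\varphi)=\int F(u)\varphi$ for every Schwartz function $\varphi$.
\end{definition}

\medskip

\noindent\textbf{Assumptions.} Let $\alpha_*$ be the optimal exponent in Proposition \ref{TM}, and set
$$w(x):=\min\{1,(2-5|x|)^+\}.$$
The nonlinearity is subject to the following conditions:
\begin{itemize}
\item[($f_1$)] $f\in C^1(\R)$ vanishes on $(-\infty,0]$, and $f(t)=o(t^{p-1})$ as $t\to0^+$;
\item[($f_2$)] $0<f(t)\leq b\,\e^{\alpha_*t^{p'}}$ for all $t>0$ and some $b>0$;
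\item[($f_3$)] $1-s+\tau\leq\frac{F(t)f'(t)}{f^2(t)}\leq\Lambda$ for all $t>0$ and some $\tau\in(0,s)$, $\Lambda<+\infty$;
\item[($f_4$)] $\frac{F(t)f'(t)}{f^2(t)}\to1$ as $t\to+\infty$;
\item[($f_5$)] $f(t)F(t)\geq\beta t^p$ for all $t>T$, where $T>0$ and $\beta$ satisfy
$$T\|w\|<1\qquad\text{and}\qquad\beta>\beta_0:=\frac{6^4}{\pi\ln3}\,T^{-p-1}.$$
\end{itemize}

\medskip

\noindent\textbf{Main results.} The following statements correspond to \cite[Theorem 1.6 and Corollary 1.7]{CLR}.

\begin{theorem}[Existence for \eqref{Chs}]\label{main}
Let $s\in(0,1)$ and assume $(f_1)$--$(f_5)$. Then \eqref{Chs} has a positive radial weak solution $u\in W^{s,\frac2s}(\R^2)$, and
\begin{equation}\label{energy}
\int_{\R^2}\Big|\ln\frac1{|\cdot|}\ast F(u)\Big|\,F(u)\dd x<+\infty.
\end{equation}
\end{theorem}

\begin{corollary}[Existence for \eqref{SPs}]\label{cor}
This solution belongs to $L^\infty(\R^2)\cap C^{0,\nu}_\loc(\R^2)$ for some $\nu\in(0,1)$. The pair $(u,\phi_u)$ is a weak solution of \eqref{SPs}, $\phi_u\in L_\gamma(\R^2)$ for all $\gamma>0$, and
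\begin{equation}\label{asympt}
\phi_u(x)=-\frac{\|F(u)\|_1}{2\pi}\ln|x|+o(1)\qquad\text{as }|x|\to+\infty.
\end{equation}
\end{corollary}

\noindent Conditions ($f_1$), ($f_2$) and ($f_4$) are those of \cite{CLR}. Condition ($f_3$) is weaker, since there $\Lambda$ has to be close to $1$. In ($f_5$) the formula for $\beta_0$ is the same, while in \cite[Lemma 5.5]{CLR} the threshold $T$ is chosen so that
\begin{equation}\label{norm}
2T^p\|\bar w\|^p<1,\qquad\text{where }\bar w(x):=w(6x/5).
\end{equation}
This implies $T\|w\|<1$. Hence Theorem \ref{main} covers every $s\in(0,1)$ and every such $T$.

\noindent One caveat concerns the closed formula $T_0(s)$ given for $T$ in \cite{CLR}, see \eqref{T0}. For $s\leq\frac{19}{20}$ we check that it is admissible in ($f_5$), so the theorem holds with the printed constants. For $s>\frac{19}{20}$ the bound on $\|\bar w\|$ from which $T_0(s)$ is derived is false, and $T_0(s)$ violates \eqref{norm}. In that range we replace it by the explicit value \eqref{T1}. We do not prove the theorem there with the uncorrected value, except for subcritical $f$ (Remark \ref{sub}), and the argument of \cite{CLR} does not prove it either.

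\medskip

\noindent The proof rests on three observations.
\begin{itemize}
\item[a)] The energy is of class $C^1$ on functions supported in a ball. We take one radial almost critical point $u_n$ in each ball $B_n$, and call $u$ the weak limit.
\item[b)] Testing with $F(u_n)/f(u_n)$ shows that $\limsup\|(u_n-k)^+\|<1$ for some fixed height $k$. This excludes concentration.
\item[c)] By Newton's theorem $\phi_{u_n}\leq-\frac1{2\pi}\|F(u_n)\|_1\ln|x|$. Testing with $(u_n-u)^+$ then excludes any loss of logarithmic mass at infinity.
\end{itemize}

\noindent Several ingredients are borrowed. The test function $F(u)/f(u)$ comes from \cite{CT}. The function $G$ of Lemma \ref{local} and the level estimate along a fixed cone come from \cite{CLR}. There the norm of $G(u_n)$ is estimated, which is what forces $\Lambda$ to be close to $1$; we only use the pairing $\pair{Au_n}{G(u_n)}$. Applying the Trudinger--Moser inequality to a truncation is a familiar device, see for instance \cite{LaLu}. Newton's theorem was used for logarithmic energies with exponential growth in \cite{CW2}. Exhaustion is classical, and the planar system on large bounded domains appears, in a different regime, in \cite{SYZ}.

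\medskip

\noindent\textbf{Overview.} Section \ref{S2} collects the tools and compares the constants in ($f_5$). In Section \ref{S3} we pass from a radial solution of \eqref{Chs} to a positive solution of \eqref{SPs}. Section \ref{S4} contains the existence proof. No result of \cite{CLR} is used, and its theorems on the symmetry and regularity of arbitrary solutions are not reproved.

\medskip

\noindent\textbf{Notation.} $B_R$ is the open ball of radius $R$ about the origin, $\chi_E$ is the indicator function of $E$, $t^+:=\max\{t,0\}$, $\ln^+t:=(\ln t)^+$ and $r':=\frac r{r-1}$. Integrals without a domain are over $\R^2$. We put
$$\omega(x):=1+\big|\ln|x|\big|,$$
and note that $\omega\in L^r_\loc(\R^2)$ for all $r<\infty$. Constants $C$ do not depend on $n$, and $o_n(1)\to0$ as $n\to\infty$.

\section{Preliminaries}\label{S2}

\noindent The space $W$ is reflexive. It embeds continuously in $L^r(\R^2)$ for $p\leq r<\infty$ and compactly in $L^r(B_R)$ for $1\leq r<\infty$, see \cite{DPV}. Let $\Phi(t):=\e^t-\sum_{0\leq j<p-1}t^j/j!$.

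\begin{proposition}[\cite{PR,Zh}]\label{TM}
One has $\Phi(\alpha|u|^{p'})\in L^1(\R^2)$ for all $u\in W$ and $\alpha>0$. Moreover,
$$\alpha_*:=\sup\Big\{\alpha>0:\ \sup_{\|u\|\leq1}\int\Phi(\alpha|u|^{p'})\dd x<+\infty\Big\}\in(0,+\infty).$$
\end{proposition}

\noindent The value of $\alpha_*$, recently determined in \cite{LW}, plays no role. Since $\e^t\leq C(1+\Phi(t))$, we have $\e^{\alpha|u|^{p'}}\in L^1_\loc(\R^2)$ for all $u\in W$ and $\alpha>0$, and
\begin{equation}\label{TMloc}
\sup_{\|u\|\leq1}\int_{B_R}\e^{\alpha|u|^{p'}}\dd x<+\infty\qquad\text{for all }\alpha<\alpha_*,\ R>0.
\end{equation}

\begin{remark}
By ($f_1$)--($f_3$), $f$ is nondecreasing, $F$ is convex, and
\begin{equation}\label{growth}
0\leq F(t)\leq tf(t)\leq C|t|^p\e^{\alpha_*|t|^{p'}}\qquad\text{for all }t\in\R.
\end{equation}
In particular $f(u),F(u)\in L^r_\loc(\R^2)$ for all $u\in W$ and $r<\infty$.
\end{remark}

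\begin{lemma}\label{op}
Let $u,v\in W$, and let $H:\R\to\R$ be nondecreasing and Lipschitz with $H(0)=0$.
\begin{itemize}
\item[(i)] $\pair{Au-Av}{H(u-v)}\geq0$. In particular $\pair{Au}{H(u)}\geq0$.
\item[(ii)] If $H$ is $1$-Lipschitz, then $\|H(u)\|^p\leq\pair{Au}{H(u)}$.
\item[(iii)] If $(u_n)$ is bounded in $W$ and $u_n\to u$ a.e., then $u_n\rightharpoonup u$ in $W$ and $\pair{Au_n}v\to\pair{Au}v$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) the integrands are nonnegative, because $t\mapsto|t|^{p-2}t$ and $H$ are nondecreasing. Statement (ii) follows from $|H(a)-H(b)|^p\leq|a-b|^{p-2}(a-b)(H(a)-H(b))$. For (iii), recall that a bounded sequence in $L^r$, $1<r<\infty$, which converges a.e.\ converges weakly. Apply this to $u_n$ and $(u_n(x)-u_n(y))|x-y|^{-4/p}$ in $L^p$, and to their signed $(p-1)$-th powers in $L^{p'}$.
\end{proof}

\begin{lemma}[Newton's theorem]\label{newton}
Let $u,v\in W$ be radial, with $\omega F(u),\omega F(v)\in L^1(\R^2)$. Then $\phi_u$ is radial and continuous, and for all $x\in\R^2$
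\begin{gather}
\phi_u(x)=-\frac1{2\pi}\int\ln\max\{|x|,|y|\}\,F(u(y))\dd y,\label{N}\\
\phi_u(x)\leq\chi_{B_1}(x)\int_{B_1}\omega F(u)\dd y-\frac{\|F(u)\|_1}{2\pi}\ln^+|x|,\label{N1}\\
|\phi_u(x)-\phi_v(x)|\leq(1+\ln^+|x|)\int\omega\,|F(u)-F(v)|\dd y.\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
The convolution converges absolutely, since $F(u)\in L^2_\loc$ and $\omega F(u)\in L^1$. The mean of $\ln|x-\cdot|$ over the circle of radius $r$ about the origin is $\ln\max\{|x|,r\}$, see \cite[Theorem 9.7]{LL}. This gives \eqref{N}. For \eqref{N1}, bound the maximum from below by $|y|$ if $|x|<1$, and by $|x|$ otherwise. Continuity and \eqref{N2} follow from $\big|\ln\max\{|x|,|y|\}\big|\leq\ln^+|x|+\big|\ln|y|\big|$.
\end{proof}

\noindent The next two standard results are needed only once a solution has been found. They are special cases of \cite[Theorem 1.4 and the comment following it]{BLS} and \cite[Theorem 1.4]{DQ}.

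\begin{proposition}\label{reg}
Let $u\in W$.
\begin{itemize}
\item[(i)] If $(-\Delta)^s_pu=h$ weakly in every ball, with $h\in L^2_\loc(\R^2)$, then $u\in C^{0,\nu}_\loc(\R^2)$ for some $\nu\in(0,1)$.
\item[(ii)] If $u\geq0$ is continuous and $(-\Delta)^s_pu\geq a(x)u^{p-1}$ weakly in every ball, with $a\leq0$ continuous, then $u>0$ in $\R^2$ or $u\equiv0$.
\end{itemize}
\end{proposition}

\noindent We close the section with the comparison of constants, which is not used in the proof of Theorem \ref{main}.

\begin{remark}[The threshold in ($f_5$)]
The seminorm $[\,\cdot\,]$ is invariant under dilations. Hence $\|w\|^p\leq\frac{36}{25}\|\bar w\|^p$, and \eqref{norm} implies $T\|w\|<1$. Also $[w]=[\bar w]=[v]$, where $v(x):=\min\{1,(2-|x|)^+\}$. The formula printed in \cite{CLR} is
\begin{equation}\label{T0}
T_0(s)^{-p}=\frac\pi{18}\,\frac{4s^2+5s+2}{(2+s)(1+s)}+\frac{4\pi^2}9\,\frac{31s+60}{2-s}.
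\end{equation}

\noindent(i) We have $\|v(\cdot+h)-v\|_p^p\leq\int|\nabla v\cdot h|^p\dd x\leq\frac{3\pi}2|h|^p$, and also $\|v(\cdot+h)-v\|_p^p\leq2\|v\|_p^p\leq8\pi$. Integrate against $|h|^{-4}\dd h$, using the first bound for $|h|\leq1$ and the second for $|h|>1$. This gives $[v]^p\leq\frac{3\pi^2}{p-2}+8\pi^2$. As $\|w\|_p^p<\pi^2$, every $T\leq T_1(s)$ satisfies $T\|w\|<1$, where
\begin{equation}\label{T1}
T_1(s)^{-p}:=\pi^2\Big(9+\frac{3s}{2(1-s)}\Big).
\end{equation}
The last term in \eqref{T0} is at least $T_1(s)^{-p}$ exactly when $383s^2-200s-156\leq0$, which holds on $(0,\frac{19}{20}]$. So $T_0(s)$ is admissible for these $s$.

\noindent(ii) We use $\int_0^{2\pi}|r-t\e^{i\theta}|^{-4}\dd\theta=2\pi(r^2+t^2)|r^2-t^2|^{-3}$, and $rt(r^2+t^2)(r+t)^{-3}\geq t/4$ for $r\geq t$. Keeping only radii between $1$ and $2$, we find
$$[v]^p\geq2\pi^2\int_1^2\int_t^2t\,(r-t)^{p-3}\dd r\dd t=\frac{2\pi^2(p+1)}{p(p-1)(p-2)}.$$
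For $s\geq\frac{19}{20}$, that is $p\leq\frac{40}{19}$, this exceeds $25\pi^2$, and it diverges as $s\to1$. Since $T_0(s)^{-p}<42\pi^2$, condition \eqref{norm} fails for $T_0(s)$. The cause is a factor $(p-2)^{-1}$ omitted in the estimate of the term $A_2$ in \cite[Lemma 5.4]{CLR}.
\end{remark}

\section{From radial solutions of the Choquard equation to the system}\label{S3}

\noindent The following proposition reduces both main results to a statement about radial test functions with compact support.

\begin{proposition}\label{upgrade}
Assume $(f_1)$--$(f_3)$. Let $u\in W$ be radial, $u\geq0$, $u\not\equiv0$, with $\omega F(u)\in L^1(\R^2)$. Suppose that the identity in \eqref{weak} holds for all radial $\varphi\in W$ with compact support. Then $u$ has all the properties stated in Theorem \ref{main} and Corollary \ref{cor}.
\end{proposition}

\begin{proof}
\emph{Step 1: test functions.} Let $\varphi\in W$ have compact support. Its average over rotations belongs to $W$ by Jensen's inequality. As $u$ and $\phi_u$ are radial, neither side of \eqref{weak} changes when $\varphi$ is replaced by this average. So \eqref{weak} holds for $\varphi$.

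Now let $0\leq\varphi\in W$ and $\varphi_R:=\min\{1,(2-|x|/R)^+\}\varphi$ for $R\geq1$. These functions are bounded in $W$ and increase to $\varphi$, so $\pair{Au}{\varphi_R}\to\pair{Au}\varphi$. They equal $\varphi$ in $B_1$, and $\phi_u\leq0$ outside $B_1$ by \eqref{N1}. By monotone convergence, $\phi_uf(u)\varphi$ is integrable and \eqref{weak} holds. A general $\varphi\in W$ is a difference of two nonnegative ones.

\emph{Step 2: regularity and positivity.} Since $\phi_uf(u)-u^{p-1}\in L^2_\loc$, Proposition \ref{reg}(i) gives $u\in C^{0,\nu}_\loc$. Let $k:=\max_{\overline{B_1}}u$. Lemma \ref{op}(ii) yields
$$\|(u-k)^+\|^p\leq\int_{\R^2\setminus B_1}\phi_uf(u)(u-k)^+\dd x\leq0,$$
so $u\leq k$. The function $a:=-1-|\phi_u|f(u)/u^{p-1}$, with the quotient set to $0$ where $u=0$, is continuous by ($f_1$). Thus $u>0$ by Proposition \ref{reg}(ii).

\emph{Step 3: the potential.} By \eqref{N2} with $v=0$ we have $|\phi_u|\leq C(1+\ln^+|x|)$. This gives \eqref{energy} and $\phi_u\in L_\gamma(\R^2)$. For a Schwartz function $\varphi$ one has $|I_2|\ast|\Delta\varphi|\leq C\omega$ and $I_2\ast(-\Delta\varphi)=\varphi$. Hence $\int\phi_u(-\Delta\varphi)=\int F(u)\varphi$ by Fubini's theorem. Finally, for $|x|\geq1$ formula \eqref{N} gives
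$$\big|2\pi\phi_u(x)+\|F(u)\|_1\ln|x|\big|=\int_{|y|>|x|}\ln\frac{|y|}{|x|}\,F(u)\dd y\leq\int_{|y|>|x|}\omega F(u)\dd y,$$
and \eqref{asympt} follows.
\end{proof}

\section{Existence for \texorpdfstring{\eqref{Chs}}{(Ch)} by exhaustion: proof of Theorem \ref{main}}\label{S4}

\noindent From now on ($f_1$)--($f_5$) are in force. For $n\geq1$ let $X_n$ be the closed subspace of radial functions in $W$ which vanish outside $B_n$. Lemma \ref{newton} applies to its elements. On $X_n$ consider
$$I(u):=\frac s2\|u\|^p-\frac12\int\phi_uF(u)\dd x.$$
This functional is of class $C^1$, with
$$I'(u)\varphi=\pair{Au}\varphi-\int\phi_uf(u)\varphi\dd x.$$
Indeed, let $v_j\to v$ in $X_n$. For every $\alpha>0$ the functions $\e^{\alpha|v_j|^{p'}}\leq\e^{\alpha|2v|^{p'}}+\e^{\alpha|2(v_j-v)|^{p'}}$ are bounded in $L^1(B_n)$ by Proposition \ref{TM}. So $f(v_j)\to f(v)$ in $L^4(B_n)$ by Vitali's theorem, and $u\mapsto F(u)$ is of class $C^1$ from $X_n$ to $L^2(B_n)$. It remains to note that $I_2(x-y)$ is a symmetric kernel in $L^2(B_n\times B_n)$.

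\begin{lemma}\label{MP}
There exist $c\in(0,\frac s2)$ and $u_n\in X_n$ such that $I(u_n)\to c$ and $\|I'(u_n)\|_{X_n'}\to0$.
\end{lemma}

\begin{proof}
Let $u\in X_n$ with $\|u\|\leq\frac14$. By \eqref{N1}, \eqref{growth}, H\"older's inequality and \eqref{TMloc} applied to $4u$,
$$\int\phi_uF(u)\dd x\leq\Big(\int_{B_1}\omega F(u)\dd x\Big)^2\leq C\|u\|_{4p}^{2p}\Big(\int_{B_1}\e^{4\alpha_*|u|^{p'}}\dd x\Big)^{\frac12}\leq C\|u\|^{2p}.$$
So there are $\rho,\eta>0$, independent of $n$, such that $I\geq\eta$ on $\{u\in X_n:\|u\|=\rho\}$.

Next we follow the ray through $w\in X_1$. The kernel $-\ln\max\{|x|,|y|\}$ in \eqref{N} is nonnegative on $B_1\times B_1$. It is at least $\ln5$ on $B_{1/5}\times B_{1/5}$, and $w=1$ on $B_{1/5}$. Hence $I(tw)\leq\frac s2(T\|w\|)^p<\frac s2$ for $0\leq t\leq T$. For $t>T$, by ($f_5$),
$$\frac{\rm d}{{\rm d}t}I(tw)\leq t^{p-1}\|w\|^p-\frac{\pi\ln5}{1250}f(t)F(t)\leq t^{p-1}T^{-p}\Big(1-\frac tT\Big)<0,$$
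because $\frac{\pi\ln5}{1250}\cdot\frac{6^4}{\pi\ln3}>1$. Thus $\max_{t\geq0}I(tw)<\frac s2$ and $I(tw)\to-\infty$.

Fix $t_0>0$ with $\|t_0w\|>\rho$ and $I(t_0w)<0$. Let $c_n$ be the infimum of $\max_\gamma I$ over the continuous paths $\gamma$ in $X_n$ from $0$ to $t_0w$. The sequence $(c_n)$ is nonincreasing and lies in $[\eta,\frac s2)$, so it has a limit $c\in(0,\frac s2)$. The mountain pass theorem without the Palais--Smale condition \cite[Theorem 2.2]{BN} provides $u_n\in X_n$ with $|I(u_n)-c_n|\leq\frac1n$ and $\|I'(u_n)\|_{X_n'}\leq\frac1n$.
\end{proof}

\noindent We now prove that this sequence does not concentrate.

\begin{lemma}\label{local}
The sequence $(u_n)$ is bounded in $W$ and does not converge to $0$ in $W$. There exist a radial function $0\leq u\in W$ and $r>1$ such that, along a subsequence, $u_n\to u$ a.e., $\|\min\{u_n,0\}\|\to0$, and
$$f(u_n)\to f(u),\quad F(u_n)\to F(u)\qquad\text{in }L^r_\loc(\R^2).$$
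\end{lemma}

\begin{proof}
Set $G(t):=t-\frac1s\frac{F(t)}{f(t)}$ for $t>0$ and $G(t):=t$ for $t\leq0$. By \eqref{growth}, $G$ is continuous. For $t>0$ we have $G'=1-\frac1s\big(1-\frac{Ff'}{f^2}\big)$. So by ($f_3$) and ($f_4$), $G$ is Lipschitz, $G'\geq\frac\tau s$, and $G'(t)\to1$ as $t\to+\infty$. Since $f(t)(t-G(t))=\frac1sF(t)$, the convolution terms cancel in the identity
\begin{equation}\label{key}
\pair{Au_n}{G(u_n)}=\frac2sI(u_n)-I'(u_n)\big(u_n-G(u_n)\big)=\frac{2c}s+o_n(1)(1+\|u_n\|).
\end{equation}
By Lemma \ref{op}(i) with $H(t)=G(t)-\frac\tau st$, the left-hand side is at least $\frac\tau s\|u_n\|^p$. Hence $(u_n)$ is bounded and $\pair{Au_n}{G(u_n)}\to\frac{2c}s>0$, which rules out $u_n\to0$ in $W$.

Along a subsequence, $u_n$ converges weakly and a.e.\ to a radial $u\in W$. Lemma \ref{op}(ii) gives $\|\min\{u_n,0\}\|^p\leq I'(u_n)\min\{u_n,0\}\to0$, so $u\geq0$.

Now fix $\theta\in(\frac{2c}s,1)$, and $k>0$ such that $G'\geq\theta$ on $(k,+\infty)$. Then $G(t)-\theta(t-k)^+$ is nondecreasing, and Lemma \ref{op} yields
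$$\theta\,\|(u_n-k)^+\|^p\leq\theta\,\pair{Au_n}{(u_n-k)^+}\leq\pair{Au_n}{G(u_n)}\to\frac{2c}s.$$
Therefore $\|(u_n-k)^+\|\leq\sigma$ for some $\sigma\in(0,1)$ and all large $n$. Choose $1<r<\kappa<\lambda<\sigma^{-p'}$. By ($f_2$) and \eqref{growth},
$$\big(f(t)+F(t)\big)^\kappa\leq C\exp\big(\lambda\alpha_*((t-k)^+)^{p'}\big)\qquad\text{for all }t\in\R.$$
Applying \eqref{TMloc} to $(u_n-k)^+/\sigma$, we see that $f(u_n)$ and $F(u_n)$ are bounded in $L^\kappa(B_R)$ for every $R$. Vitali's theorem gives the convergence in $L^r(B_R)$.
\end{proof}

\noindent It remains to control the sequence at infinity, where the logarithm has the favourable sign.

\begin{lemma}\label{tail}
One has $u\not\equiv0$, $\omega F(u)\in L^1(\R^2)$ and $\int\omega\,|F(u_n)-F(u)|\dd x\to0$.
\end{lemma}

\begin{proof}
Put $M_n:=\frac1{2\pi}\|F(u_n)\|_1$. By \eqref{N1} and Lemma \ref{local},
\begin{equation}\label{sign}
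\phi_{u_n}\leq C\chi_{B_1}-M_n\ln^+|x|.
\end{equation}
Since $u\geq0$, the function $z_n:=(u_n-u)^+$ belongs to $X_n$. It is bounded in $W$ and tends to $0$ a.e. Thus $z_n\rightharpoonup0$ in $W$ and $z_n\to0$ in $L^{r'}(B_1)$, so that $\int_{B_1}f(u_n)z_n\to0$. From $I'(u_n)z_n\to0$ and \eqref{sign} we obtain
\begin{equation}\label{key2}
\pair{Au_n}{z_n}+M_n\int\ln^+|x|\,f(u_n)z_n\dd x\leq o_n(1).
\end{equation}
If $u\equiv0$, then $z_n=u_n^+$, and \eqref{key2} with Lemma \ref{op}(ii) gives $\|u_n^+\|\to0$. Then $u_n\to0$ in $W$, contrary to Lemma \ref{local}. Hence $u\not\equiv0$, and $\liminf M_n>0$ by Fatou's lemma.

By Lemma \ref{op}(i), $\pair{Au_n}{z_n}\geq\pair{Au}{z_n}\to0$. By convexity, $(F(u_n)-F(u))^+\leq f(u_n)z_n$. So \eqref{key2} implies
\begin{equation}\label{plus}
\int\ln^+|x|\,\big(F(u_n)-F(u)\big)^+\dd x\to0.
\end{equation}
On the other hand, multiplying \eqref{sign} by $F(u_n)$ and integrating, we get
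$$M_n\int\ln^+|x|\,F(u_n)\dd x\leq C\int_{B_1}F(u_n)\dd x+2I(u_n)-s\|u_n\|^p\leq C.$$
Thus $\ln^+|x|\,F(u)\in L^1(\R^2)$ by Fatou's lemma. As $(F(u)-F(u_n))^+\leq F(u)$, dominated convergence and \eqref{plus} give $\int\ln^+|x|\,|F(u_n)-F(u)|\dd x\to0$. The lemma follows, because $\omega\leq C\ln^+|x|$ outside $B_2$, while $\omega\in L^{r'}(B_2)$ and $F(u_n)\to F(u)$ in $L^r(B_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
By Lemma \ref{tail} and \eqref{N2}, $\phi_{u_n}\to\phi_u$ locally uniformly. Let $\varphi\in W$ be radial with compact support. Then $\varphi\in L^{r'}(\R^2)$, and $\varphi\in X_n$ for large $n$. By Lemmas \ref{op}(iii) and \ref{local},
$$0=\lim_{n\to\infty}I'(u_n)\varphi=\pair{Au}\varphi-\int\phi_uf(u)\varphi\dd x.$$
Proposition \ref{upgrade} completes the proof.
\end{proof}

\begin{remark}\label{sub}
Suppose that $f$ is subcritical, that is, $f(t)=O(\e^{\alpha t^{p'}})$ for every $\alpha>0$. Then ($f_5$) can be dropped, for every $s\in(0,1)$. Indeed, ($f_3$) gives $F(t)\leq(s-\tau)tf(t)$, hence $F(t)\geq F(1)t^{1/(s-\tau)}$ for $t\geq1$. Since $\frac2{s-\tau}>p$, we still have $I(tw)\to-\infty$, and Lemma \ref{MP} holds with some $c\in(0,+\infty)$. The bound $c<\frac s2$ was used only for the $L^\kappa_\loc$ estimate in Lemma \ref{local}, which now follows from \eqref{TMloc} and the boundedness of $(u_n)$.
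\end{remark}

\end{document}
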